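\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}

\keywords{Variance in arithmetic progressions; divisor functions close to $1$; odd periodic functions; Ramanujan sums.}
\subjclass[2010]{Primary: 11N64. Secondary: 11B25, 11N37.}

\begin{document}
\title[The variance of divisor functions close to $1$]{A short proof of a lower bound for the variance in arithmetic progressions of divisor functions close to $1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mastrostefano's lower bound for the variance in arithmetic progressions of $\alpha_N^{\omega(n)}$ and $\alpha_N^{\Omega(n)}$, where $\alpha_N$ approaches $1$. The circle method is replaced by two applications of the Cauchy--Schwarz inequality against odd periodic functions. The only other inputs are Poisson summation and Mertens' estimates.

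The proof allows $\alpha_N$ to be arbitrarily close to $1$ and also covers the $\alpha_N$-fold divisor function. As a by-product, we recover Mastrostefano's bound for $\omega(n)$ and $\Omega(n)$.
\end{abstract}

\maketitle

\section{Introduction}
Let $N$ be a positive integer and $f$ an arithmetic function. The discrepancy of $f$ in the class $a \bmod q$ is
$$E(q,a;f):=\sum_{\substack{n\leq N\\ n\equiv a \bmod q}}f(n)-\frac{1}{\varphi(q/(a,q))}\sum_{\substack{n\leq N\\ (n,q)=(a,q)}}f(n),$$
and the variance of $f$ in arithmetic progressions is
$$V(N,Q;f):=\sum_{q\leq Q}\ \sum_{a \bmod q}|E(q,a;f)|^2.$$

Building on work of Liu, Perelli and Hooley, Harper and Soundararajan \cite{HS} bounded this quantity from below by an integral over minor arcs. For the divisor functions $d_k$, with $k\geq 2$ an integer, they deduced that $V(N,Q;d_k)\gg_{k,\delta}QN(\log N)^{k^2-1}$ when $N^{1/2+\delta}\leq Q\leq N$. Mastrostefano \cite{M1} extended this to generalized divisor functions. The case $d_1=1$ is exceptional, since its variance is only $O(Q^2)$, and in \cite{M2} he studied what happens near it. Our aim is to give a simple proof of the main result of \cite{M2}, in the following slightly stronger form. As usual, $\omega(n)$ counts the distinct prime factors of $n$ and $\Omega(n)$ counts them with multiplicity.

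\begin{thm}
\label{main}
There is an absolute constant $C>0$ with the following property. Let $0<\delta<1/2$, let $N$ be large in terms of $\delta$, and let $N^{1/2+\delta}\leq Q\leq N$. Let $\alpha_N=1+1/R(N)$, where $R(N)$ is real and $|R(N)|\geq C\log\log N$. If $f(n)$ is one of $\alpha_N^{\omega(n)}$, $\alpha_N^{\Omega(n)}$ and $d_{\alpha_N}(n)$, then
\begin{equation}
\label{mainbound}
V(N,Q;f)\gg \delta\,\frac{QN}{R(N)^2}\log\bigg(\frac{\log N}{\log(2N/Q)}\bigg)+Q^2,
\end{equation}
with an absolute implied constant.
\end{thm}

\begin{rmk}
This contains \cite[Theorem 1.4]{M2}. That result concerns the first two functions, lets $C$ depend on $\delta$, and assumes in addition that $|R(N)|\leq N^{\delta/12}$.
\end{rmk}

With a few more lines we also recover \cite[Theorem 1.5]{M2}.

\begin{thm}
\label{additive}
Let $\varpi$ be $\omega$ or $\Omega$. For $\delta$, $N$ and $Q$ as in Theorem \ref{main},
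$$V(N,Q;\varpi)\gg \delta\, QN\log\bigg(\frac{\log N}{\log(2N/Q)}\bigg)+Q^2(\log\log N)^2.$$
\end{thm}

The proof in \cite{M2} starts from the minor arc inequality of \cite{HS}, which rests on the large sieve, and from the major arc analysis of the same paper. It then needs upper and lower bounds for several minor arc integrals, van der Corput's inequality, and an asymptotic formula for the partial sums of $f$ that is uniform in $\alpha_N$. More recently, Harper \cite{Ha} found an elementary approach to asymptotic formulae for the variance of general sequences. It requires information on the distribution of the sequence to all moduli up to $2N/Q$. None of these ingredients is needed here.

Our starting point is the identity $(a,q)=(-a,q)$. It shows that the average subtracted in $E(q,a;f)$ disappears when we sum against an \emph{odd} function $u_q$ of period $q$. By the Cauchy--Schwarz inequality, every family of such functions gives a lower bound for the variance. The choice $u_q(n)=\sin(2\pi n/q)$ gives the second term of \eqref{mainbound}. For the first term we take a centred count of the prime factors of $n$ in $(4N/Q,\sqrt N]$, multiply it by an odd smooth cutoff, and periodize it modulo $q$.

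Several ideas are taken from earlier work. Comparison with a short divisor sum was used for the variance of primes by Friedlander and Goldston \cite{FG}, and with a smooth cutoff in \cite{HS}. Fixing the complementary divisor and summing over the modulus, as in Section \ref{secsecond}, is a form of Hooley's divisor switching \cite{Ho}. The divisor sum over primes and the resulting sums twisted with Ramanujan sums come from \cite[Sections 5, 7 and 8]{M2}, and the frequencies $1/q$ are used for the constant function in \cite[Section 6]{M2}. The simplification comes from passing directly from the variance to these sums by means of odd test functions, and from estimating them by an elementary convolution argument. We do not revisit the results of \cite{M2} on smooth numbers or on the minor arc integrals themselves.

\section{Notation and preliminary results}
Throughout, $0<\delta<1/2$, the integer $N$ is large in terms of $\delta$, and $N^{1/2+\delta}\leq Q\leq N$. Implied constants are absolute unless a subscript says otherwise, and $o(1)$ refers to $N\to\infty$. The letters $p$ and $p'$ denote primes, $e(t):=e^{2\pi i t}$, and
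$$c_p(n):=p\one_{p|n}-1\qquad(n\in\mathbb{Z})$$
is the Ramanujan sum modulo $p$. We use Mertens' estimates (see \cite[Theorem 2.7]{MV}): for $x\geq 2$ and a certain constant $b$,
$$\sum_{p\leq x}\frac1p=\log\log x+b+O\bigg(\frac1{\log x}\bigg),\qquad \sum_{p\leq x}\frac{\log p}{p}\ll\log x.$$

\subsection{Smooth sums}
We fix two smooth real functions once and for all.
\begin{itemize}
\item The function $w$ is supported in $[1/2,1]$, is not identically zero, and satisfies $0\leq w\leq 1$.
\item The function $\phi$ is odd and supported in $[-1,1]$. It satisfies $0\leq\phi\leq 1$ on $[0,1]$ and $\int_0^1\phi(t)\,dt=19/20$.
\end{itemize}
Comparing sums with integrals, we have $W:=\sum_q w(q/Q)\asymp Q$ and, for all $y>0$,
\begin{equation}
\label{Phi}
\Phi(y):=\frac1y\sum_{n\geq 1}\phi\Big(\frac ny\Big)=\frac{19}{20}+O\Big(\frac1y\Big),\qquad 0\leq\Phi(y)\leq 1.
\end{equation}

\begin{lem}
\label{poisson}
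Let $r\geq 1$ and $a$ be integers. Let $G$ be a smooth function supported in $[Q/2,Q]$, with $G^{(A)}(t)\ll_A (rN^{\delta})^{-A}$ for every integer $A\geq 2$. Then
$$\sum_{q\equiv a \bmod r}G(q)=\frac1r\int_{\mathbb{R}} G(t)\,dt+O(N^{-10}).$$
\end{lem}
\begin{proof}
By Poisson summation the sum equals $r^{-1}\sum_{h\in\mathbb{Z}}\hat G(h/r)e(ah/r)$, and $h=0$ gives the main term. For $h\neq 0$, integrating by parts $A$ times gives $\hat G(h/r)\ll_A Q(|h|N^{\delta})^{-A}$. Take $A=\lceil 12/\delta\rceil$.
\end{proof}

\subsection{Basic facts about divisor functions close to $1$}
\label{secfacts}
Let $f$ be as in Theorem \ref{main}, with $C\geq 1$, and put
$$\eps:=1/R(N),\qquad \eta:=|\eps|\log\log N\leq 1/C.$$
Then $|\eps|\leq 1/2$, and $f$ is a positive multiplicative function with
\begin{equation}
\label{ratio}
f(p^k)=(1+\theta_k\eps)f(p^{k-1})\quad(k\geq 1),\qquad \theta_1=1,\quad 0\leq\theta_k\leq 1.
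\end{equation}
Indeed, for $k\geq 2$ we have $\theta_k=0$, $1$ and $1/k$ in the three cases. This is all we shall use about $f$. It implies that $f(n)\leq (3/2)^{\Omega(n)}\leq n$. It also implies that $f(n)=\sum_{d|n}g(d)$, where $g$ is multiplicative and
$$g(p)=\eps,\qquad |g(p^k)|=|f(p^k)-f(p^{k-1})|\leq|\eps|(3/2)^{k-1}.$$

\begin{lem}
\label{lemg}
With this notation,
\begin{align}
\label{g1}
\sum_{1<d\leq N}\frac{|g(d)|}{d}&\ll\eta,\\
\label{g2}
\sum_{n\leq x}|f(n)-1|&\ll\eta x\qquad(1\leq x\leq N),\\
\label{g3}
\sum_{\substack{d\leq N\\ d\ \mathrm{composite}}}\frac{|g(d)|\log d}{d}&\ll|\eps|(1+\eta\log N).
\end{align}
\end{lem}
\begin{proof}
Let $S$ be the sum in \eqref{g1}. Since $\sum_{k\geq 1}|g(p^k)|/p^k\leq|\eps|/(p-3/2)\leq 4|\eps|/p$, we have
$$1+S\leq\prod_{p\leq N}\bigg(1+\frac{4|\eps|}{p}\bigg)\leq e^{O(\eta)}.$$
This proves \eqref{g1}. The sum in \eqref{g2} is at most $\sum_{1<d\leq x}|g(d)|\lfloor x/d\rfloor\leq xS$.

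For \eqref{g3}, insert $\log d=\sum_{p^k\| d}\log p^k$ and write $d=p^km$. As $d$ is composite, either $k\geq 2$ or $m>1$. Hence the sum is at most
$$(1+S)\sum_{p}\sum_{k\geq 2}\frac{|\eps|(3/2)^{k-1}\log p^k}{p^k}+S\sum_{p\leq N}\frac{|\eps|\log p}{p}.$$
The double series is $O(|\eps|)$, and the second term is $O(|\eps|\eta\log N)$.
\end{proof}

\subsection{The variance and odd periodic functions}
The next lemma replaces the reduction to minor arcs.

\begin{lem}
\label{odd}
For each $q$, let $u_q:\mathbb{Z}\to\mathbb{R}$ be odd and of period $q$. Then every real arithmetic function $f$ satisfies
$$\bigg(\sum_{n\leq N}f(n)\sum_q w\Big(\frac qQ\Big)u_q(n)\bigg)^2\leq V(N,Q;f)\sum_q w\Big(\frac qQ\Big)\sum_{a \bmod q}u_q(a)^2.$$
\end{lem}
\begin{proof}
The term subtracted in $E(q,a;f)$ is an even function of $a \bmod q$, so it is orthogonal to $u_q$. Therefore
$$\sum_{n\leq N}f(n)u_q(n)=\sum_{a \bmod q}E(q,a;f)u_q(a).$$
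Multiply by $w(q/Q)$, sum over $q$, and apply the Cauchy--Schwarz inequality.
\end{proof}

\section{Two lower bounds for the variance of a general sequence}
Each term in \eqref{mainbound} comes from an inequality in which multiplicativity plays no role. The first says that a function which is close to $1$ on average has variance $\gg Q^2$.

\begin{prop}
\label{first}
There is an absolute constant $\kappa>0$ such that $V(N,Q;f)\gg Q^2$ for every real function $f$ satisfying
$$\sum_{n\leq x}|f(n)-1|\leq \kappa x\qquad(Q\leq x\leq N).$$
\end{prop}

To state the second, put
$$\cP:=\{p:\ 4N/Q<p\leq\sqrt N\},\qquad L:=\sum_{p\in\cP}\frac1p,\qquad \cL:=\log\bigg(\frac{\log N}{\log(2N/Q)}\bigg).$$
By Mertens' estimate, $L=\cL+O(1)$. Since $\cP$ contains all primes in $(4N^{1/2-\delta},\sqrt N]$, the same estimate gives $L\geq-\log(1-2\delta)+o(1)$. Hence
\begin{equation}
\label{sizeL}
L\geq\delta\qquad\text{and}\qquad L\gg\delta\cL.
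\end{equation}

\begin{prop}
\label{second}
Let $f$ be a real function with $|f(n)|\leq N$ for $n\leq N$. Then
$$\bigg|\sum_{p\in\cP}\frac1p\sum_{n\leq N}f(n)c_p(n)\phi\Big(\frac nN\Big)\bigg|\ll\bigg(\frac{NL}{Q}\,V(N,Q;f)\bigg)^{1/2}+1.$$
\end{prop}

We prove these propositions in Sections \ref{secfirst} and \ref{secsecond}. For the functions of Theorem \ref{main}, the hypothesis of the first follows from \eqref{g2}. To apply the second we need a lower bound for the inner sums, to which we now turn.

\section{Divisor functions close to $1$ twisted with Ramanujan sums}
Multiplying $n$ by a new prime changes $f(n)$ by about $\eps$, whereas the mean value of $f$ changes by at most about $|\eps|\log 2$ between $\sqrt N$ and $N$. Since $\log 2<1$, the first effect dominates.

\begin{lem}
\label{twisted}
Let $f$ and $\eps$ be as in Section \ref{secfacts}, with $C$ a sufficiently large absolute constant, and suppose that $|\eps|\geq N^{-1/3}$. Then, for every prime $5\leq p\leq\sqrt N$,
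$$\frac1\eps\sum_{n\leq N}f(n)c_p(n)\phi\Big(\frac nN\Big)\geq\frac{N}{20}.$$
\end{lem}
\begin{proof}
Put $x:=N/p\geq\sqrt N$. For $0<y\leq N$, let
$$M(y):=\frac1y\sum_{n\geq 1}f(n)\phi\Big(\frac ny\Big)=\sum_{d\leq N}\frac{g(d)}{d}\,\Phi\Big(\frac yd\Big).$$
By the definition of $c_p(n)$,
\begin{equation}
\label{split}
\frac1{\eps N}\sum_{n\leq N}f(n)c_p(n)\phi\Big(\frac nN\Big)=\frac1x\sum_{m\leq x}\frac{f(pm)-f(m)}{\eps}\phi\Big(\frac mx\Big)+\frac{M(x)-M(N)}{\eps}.
\end{equation}
For either sign of $\eps$, \eqref{ratio} gives
$$\frac{f(pm)-f(m)}{\eps}\geq f(m)\one_{p\nmid m}\geq 1-\one_{p|m}-|f(m)-1|.$$
By \eqref{Phi} and \eqref{g2}, the first term on the right of \eqref{split} is therefore at least $19/20-1/p-O(\eta)-o(1)$.

For the second term, note that $|\Phi(x/d)-\Phi(N/d)|$ is at most $1$ and is also $O(d/\sqrt N)$, by \eqref{Phi}. Let $z:=\sqrt N/\log N$. The contributions to $|M(x)-M(N)|$ are bounded as follows.
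\begin{itemize}
\item The term $d=1$ gives $O(N^{-1/2})=o(|\eps|)$.
\item The terms $1<d\leq z$ give $O(\eta/\log N)=o(|\eps|)$, by \eqref{g1}.
\item The composite $d>z$ give $O(|\eps|\eta)+o(|\eps|)$, by \eqref{g3}, since $\log d\gg\log N$.
\item The primes $z<d\leq N$ give at most $|\eps|(\log 2+o(1))$, by Mertens' estimate.
\end{itemize}
Thus \eqref{split} is at least
$$\frac{19}{20}-\frac15-\log 2-O(1/C)-o(1).$$
As $3/4-\log 2>0.056$, this exceeds $1/20$ when $C$ and $N$ are large.
\end{proof}

\section{Proof of Proposition \ref{first}}
\label{secfirst}
For $0\leq n\leq N$, let
$$K(n):=\sum_q w\Big(\frac qQ\Big)e\Big(\frac nq\Big).$$
Lemma \ref{odd} with $u_q(n)=\sin(2\pi n/q)$ gives
\begin{equation}
\label{sine}
\bigg(\sum_{n\leq N}f(n)\operatorname{Im} K(n)\bigg)^2\leq Q^2\,V(N,Q;f).
\end{equation}
It suffices to show that the sum on the left is $\gg Q^2$.

The $A$-th derivative of $t\mapsto w(t/Q)e(n/t)$ is $\ll_A(N/Q^2)^A\leq N^{-\delta A}$. Lemma \ref{poisson} with $r=1$, followed by the substitution $t=Q/s$, therefore gives
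$$K(n)=Q\,I(n/Q)+O(N^{-10}),\qquad I(y):=\int_1^2\frac{w(1/s)}{s^2}e(ys)\,ds.$$
Integrating by parts twice shows that $I(y)\ll(1+y)^{-2}$ for $y\geq 0$, so
\begin{equation}
\label{decay}
K(n)\ll Q(1+n/Q)^{-2}\qquad(0\leq n\leq N).
\end{equation}
The function
$$I(0)-\operatorname{Re} I(y)=2\int_1^2\frac{w(1/s)}{s^2}\sin^2(\pi ys)\,ds$$
is continuous and positive for $y\geq 1$, and tends to $I(0)>0$ as $y\to\infty$. It is thus $\gg 1$ for $y\geq 1$. Taking $y=N/Q$, we find
$$2\sum_q w\Big(\frac qQ\Big)\sin^2\Big(\frac{\pi N}{q}\Big)=K(0)-\operatorname{Re} K(N)\gg Q.$$
Next, summing a geometric series,
$$\sum_{n\leq N}\sin\Big(\frac{2\pi n}{q}\Big)=\frac{\sin(\pi N/q)\sin(\pi(N+1)/q)}{\sin(\pi/q)}=\cot\Big(\frac\pi q\Big)\sin^2\Big(\frac{\pi N}{q}\Big)+O(1).$$
Since $\cot(\pi/q)\gg Q$ for $Q/2\leq q\leq Q$, the last two displays yield
\begin{equation}
\label{constant}
\sum_{n\leq N}\operatorname{Im} K(n)\gg Q^2.
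\end{equation}
Finally, \eqref{decay} and the hypothesis on $f$ give
$$\sum_{n\leq N}|f(n)-1||K(n)|\ll Q\sum_{j\geq 0}4^{-j}\sum_{n\leq\min\{2^jQ,N\}}|f(n)-1|\ll \kappa Q^2.$$
If $\kappa$ is small enough, this and \eqref{constant} show that the sum in \eqref{sine} is $\gg Q^2$. \qed

\section{Proof of Proposition \ref{second}}
\label{secsecond}
For $n\in\mathbb{Z}$, define
$$H(n):=\phi\Big(\frac nN\Big)\sum_{p\in\cP}\Big(\one_{p|n}-\frac1p\Big),\qquad u_q(n):=\sum_{k\in\mathbb{Z}}H(n+kq).$$
The sum to be bounded is $\sum_{n\leq N}f(n)H(n)$. The function $H$ is odd, supported in $[-N,N]$ and bounded by $\sqrt N$, and $u_q$ is odd and of period $q$. We claim that averaging over $q$ recovers $H$, in the sense that
\begin{equation}
\label{reproduce}
\sum_q w\Big(\frac qQ\Big)u_q(n)=WH(n)+O(N^{-9})\qquad(|n|\leq N).
\end{equation}
The terms with $k=0$ give $WH(n)$. Since $q\geq Q/2$, the terms with $|k|>4N/Q$ vanish. What remains is
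$$\sum_{0<|k|\leq 4N/Q}\ \sum_{p\in\cP}\ \sum_q G_k(q)\Big(\one_{p|n+kq}-\frac1p\Big),\qquad G_k(t):=w\Big(\frac tQ\Big)\phi\Big(\frac{n+kt}{N}\Big).$$
Here $0<|k|<p$, so the condition $p\mid n+kq$ selects exactly one class of $q$ modulo $p$. Also $|k|/N\leq 4/Q$, so $G_k^{(A)}(t)\ll_A Q^{-A}\leq(pN^{\delta})^{-A}$. Apply Lemma \ref{poisson} with $r=p$ and with $r=1$. The main terms cancel, and the sum over $q$ is $O(N^{-10})$. There are $O(N)$ pairs $(k,p)$, so \eqref{reproduce} follows.

We bound the mean square of $H$ by Tur\'an's classical computation. Expanding the product shows that
$$\sum_{n\leq N}\Big(\one_{p|n}-\frac1p\Big)\Big(\one_{p'|n}-\frac1{p'}\Big)=\one_{p=p'}\frac Np\Big(1-\frac1p\Big)+O(1).$$
As $|\cP|\leq\sqrt N$ and $|\cP|\leq L\sqrt N$, we get
$$\sum_{n\in\mathbb{Z}}H(n)^2\leq 2NL+O(|\cP|^2)\ll NL.$$
Unfolding one factor $u_q(a)$ gives $\sum_{a \bmod q}u_q(a)^2=\sum_{n\in\mathbb{Z}}H(n)u_q(n)$. Hence, by \eqref{reproduce},
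$$\sum_q w\Big(\frac qQ\Big)\sum_{a \bmod q}u_q(a)^2=W\sum_{n\in\mathbb{Z}}H(n)^2+O(1)\ll QNL.$$
Inserting this and \eqref{reproduce} into Lemma \ref{odd}, we obtain
$$W\bigg|\sum_{n\leq N}f(n)H(n)\bigg|\ll\big(QNL\,V(N,Q;f)\big)^{1/2}+1.$$
Dividing by $W\asymp Q$ completes the proof. \qed

\section{Deduction of Theorem \ref{main}}
If $C$ is large enough, then \eqref{g2} and Proposition \ref{first} give $V(N,Q;f)\gg Q^2$. When $|\eps|<N^{-1/3}$ this already proves \eqref{mainbound}, because then $\eps^2N\cL\ll N^{1/3}\log\log N\ll Q$.

Suppose that $|\eps|\geq N^{-1/3}$. Every prime in $\cP$ is at least $5$, so Lemma \ref{twisted} and Proposition \ref{second} give
$$|\eps|NL\ll\bigg(\frac{NL}{Q}\,V(N,Q;f)\bigg)^{1/2}+1.$$
By \eqref{sizeL} the left-hand side is at least $\delta N^{2/3}$, so the term $1$ may be dropped. Therefore
$$V(N,Q;f)\gg\eps^2QNL\gg\delta\,\frac{QN}{R(N)^2}\,\cL.$$
Adding the two lower bounds proves \eqref{mainbound}. \qed

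\section{Deduction of Theorem \ref{additive}}
Here we use one further classical fact, a case of the Tur\'an--Kubilius inequality (see \cite[Chapter III.3]{T}):
$$\sum_{n\leq x}(\varpi(n)-\log\log x)^2\ll x\log\log x\qquad(x\geq 3).$$
For $Q\leq x\leq N$ we have $\log\log x=\log\log N+O(1)$. By the Cauchy--Schwarz inequality, the function $\varpi(n)/\log\log N$ thus satisfies the hypothesis of Proposition \ref{first}. Hence $V(N,Q;\varpi)\gg Q^2(\log\log N)^2$.

Now take $\eps=N^{-1/3}$ and $f(n)=(1+\eps)^{\varpi(n)}$. Since $\varpi(n)\ll\log N$ for $n\leq N$,
$$\varpi(n)=\frac{f(n)-1}{\eps}+O\big(\eps(\log N)^2\big).$$
For $p\in\cP$ we have $\sum_{n\leq N}|c_p(n)|\leq 2N$ and, by \eqref{Phi},
$$\sum_{n\leq N}c_p(n)\phi\Big(\frac nN\Big)=N\big(\Phi(N/p)-\Phi(N)\big)\ll\sqrt N.$$
Lemma \ref{twisted} therefore gives
$$\sum_{n\leq N}\varpi(n)c_p(n)\phi\Big(\frac nN\Big)\geq\frac N{20}-O(N^{5/6})\geq\frac{N}{30}.$$
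By Proposition \ref{second} and \eqref{sizeL}, we conclude that $V(N,Q;\varpi)\gg QNL\gg\delta QN\cL$. Adding the two lower bounds proves the theorem. \qed

\end{document}
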